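\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lam}{\mathcal{L}}
\newcommand{\Ori}{\mathcal{O}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\CeqP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Isomorphism of Grammar-Compressed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hierarchical graph definitions, also known as straight-line hyperedge replacement grammars, describe graphs of up to exponential size. We show that isomorphism of two such graphs can be tested in deterministic polynomial time if the number of vertices per rule is bounded by a constant. This extends known results for compressed unordered trees to compressed tree decompositions of every fixed width, and it solves the bounded-width case of a problem of Lohrey, Maneth and Peternek. Finally, we show that without the bound the problem is $\CeqP$-hard and belongs to $\PSPACE$.
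\end{abstract}

\maketitle

\section{Introduction}

A grammar that derives a single object is a compressed description of that object, and it may be exponentially smaller. A basic question is whether two such descriptions can be compared without expanding them. For strings this is possible in polynomial time, see the survey~\cite{Loh12}, and the case of ordered trees reduces to strings. For unordered trees, equality has to be replaced by isomorphism. Lohrey, Maneth and Peternek~\cite{LMP15} gave a polynomial time isomorphism test for trees given by tree straight-line programs. Gasc\'on, Lohrey, Maneth, Reh and Sieber~\cite{GLMRS} extended it to forest straight-line programs and to associative and commutative symbols.

The corresponding grammars for graphs are the \emph{hierarchical graph definitions} of~\cite{LW88,LW92}. They have been studied in model checking~\cite{Loh12b}, data compression~\cite{MP18} and query evaluation~\cite{LMS25}. Their isomorphism problem is posed as an open problem in the last section of the long version of~\cite{LMP15}. We are not aware of a polynomial time algorithm that goes beyond strings, cycles and trees.

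We call the maximal number of vertices in a rule the \emph{width} of a definition. A definition of width $k$ is essentially a compressed tree decomposition with bags of size $k$. Isomorphism of graphs of bounded treewidth is well understood~\cite{Bod90,LPPS17,ES17}, but these algorithms read the whole graph and so take exponential time here. Comparing the two derivation trees does not help either, because an isomorphism need not respect them. Our contributions are as follows.

\subsection{\bf Testing isomorphism for bounded width.}
For every fixed $k$, isomorphism of graphs given by hierarchical definitions of width $k$ is decidable in polynomial time (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The degree of the polynomial depends on $k$.

The starting point is the idea behind the strong normal form of~\cite[Lemma~14]{GLMRS}. Cut a compressed path of a tree at the last occurrence of each of its building blocks. Away from these few positions, the subtree that continues the path is larger than everything that hangs off the current block. In~\cite{GLMRS} this tells where the subtree goes when siblings are sorted. We take as building blocks entire torsos of a decomposition, which may be exponentially large. The same argument then shows that only polynomially many different subgraphs hang off heavy paths. This reduces isomorphism of decomposed graphs to isomorphism of their torsos (Proposition~\ref{prop:nested}), as is customary for uncompressed graphs~\cite{GM15}.

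It remains to find decompositions that are respected by isomorphisms and can be computed on the grammar. We raise the connectivity in $k+1$ rounds. In each round, every torso is either better connected than the graph it came from, or it is a ring of small pieces around a few hubs (Proposition~\ref{prop:torsos}). We handle rings by compressed pattern matching (Proposition~\ref{prop:wheel}).

Dichotomies of this kind go back to Tutte~\cite{Tut66} and to Cunningham and Edmonds~\cite{CE80}, and we use the flowers of~\cite{OSW04,AO08,CW13}. Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP26} recently gave an approximate Tutte-type decomposition for every connectivity. We do not claim the dichotomy as new. We prove from scratch a version with three properties that the algorithm needs: it can be iterated on hypergraphs, it does not increase the width, and it is definable in monadic second-order logic from one parameter that can be found in polynomial time.

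\subsection{\bf Unbounded width.}
The bound on the width cannot be dropped unless $\Ptime=\mathsf{NP}$. For arbitrary definitions the problem is $\CeqP$-hard, hence $\mathsf{coNP}$-hard, and it belongs to $\PSPACE$. It is $\PSPACE$-complete if a rule may pass the same vertex to several pins of a variable (Theorem~\ref{thm:unbounded}). Without this feature we leave the gap between $\CeqP$ and $\PSPACE$ open.

\section{Straight-line programs for strings and trees}\label{sec:slp}

Trees are rooted, ordered and labelled, and their nodes have at most two children. Strings are regarded as trees without branching. A \emph{string straight-line program} (SSLP) is a context-free grammar that derives exactly one string. A \emph{tree straight-line program} (TSLP) is the analogous grammar for a tree. Its variables derive trees or contexts (trees with one hole $x$), and its rules apply a node label or fill the hole of a context; see~\cite{GLMRS}. All variables are assumed to be reachable from the start variable. Throughout, \emph{bounded} means bounded by a function of the constants that have been fixed.

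\subsection{\bf Operations on SSLPs.}
The following tasks need polynomial time for strings given by SSLPs~\cite{Loh12,LMP15,Jez15}: counting letters, cutting out the substring between two given positions, finding the first or last occurrence of one string in another, and comparing two strings of the same length lexicographically. We also use the following form of~\cite[Lemma~1]{GLMRS}.

\begin{lemma}\label{lem:factor}
Let an SSLP for $w\in\Sigma^*$ and a set $\Sigma_1\subseteq\Sigma$ be given. Write $w=v_0F_1\cdots F_r$, where $v_0$ contains no letter of $\Sigma_1$ and every \emph{factor} $F_i$ contains exactly one, at its beginning. In polynomial time one can compute SSLPs for $v_0$ and for all distinct factors, and an SSLP for $F_1\cdots F_r$ as a string over the alphabet of factors.
\end{lemma}

Let $q$ be a constant. Suppose that every letter has at most $q$ \emph{left states}, at most $q$ \emph{right states}, and a table that assigns a number to each pair of a left and a right state. Let $w=a_1\cdots a_n$ be such that the right states of $a_i$ are the left states of $a_{i+1}$. A \emph{run} on $w$ is a sequence of states $p_0,\ldots,p_n$. Its \emph{label} is the string whose $i$-th symbol is the entry of $(p_{i-1},p_i)$ in the table of $a_i$.

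\begin{lemma}\label{lem:run}
Given an SSLP for $w$, the tables and states $p,p'$, one can compute in polynomial time an SSLP for the lexicographically least label of a run from $p$ to $p'$.
\end{lemma}
\begin{proof}
Introduce variables $A_{p,p'}$ for all variables $A$ and states $p,p'$. For a rule $A\to BC$, add the rule $A_{p,p'}\to B_{p,r}C_{r,p'}$ with the state $r$ that gives the least string. This is correct because all labels of runs on the value of $B$ have the same length.
\end{proof}

\subsection{\bf Spines.}
By the normal form of~\cite{LMS12,GLMRS}, we may assume that every variable $A$ that derives a tree has a \emph{spine} $D_1\cdots D_\ell$, which is given by an SSLP. Here $D_\ell$ is a leaf label, and every other $D_i$ has the form $a(x)$, $a(xB)$ or $a(Bx)$ for an earlier tree variable $B$, called a \emph{side variable}. The value of $A$ arises by plugging each $D_{i+1}$ into $D_i$. Every node of the derived tree lies on the spine of the start variable or of an occurrence of a side variable. Given a position on a spine, we can attach a special label to one of the corresponding nodes in polynomial time, by copying the rules along one derivation path.

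\subsection{\bf MSO transductions.}
Our node labels consist of a symbol from a fixed finite alphabet and possibly a \emph{datum} from an unbounded one. Formulas of monadic second-order logic (MSO) see only the symbol. An \emph{MSO transduction}~\cite{CE12} maps a tree $t$ to a tree whose nodes are pairs $(u,i)$, with $u$ a node of $t$ and $i$ from a fixed finite set. Fixed formulas define which pairs exist, the two child relations, the symbols, and whether $(u,i)$ inherits the datum of $u$. The next lemma is essentially known~\cite{EM99,MB04}. We give a proof because of the data.

\begin{lemma}\label{lem:mso}
Given a TSLP for $t$, one can in polynomial time evaluate a fixed MSO sentence on $t$ and compute a TSLP for the image of $t$ under a fixed MSO transduction.
\end{lemma}
\begin{proof}
The derivation tree of a TSLP is the unfolding of a dag, and $t$ is its image under a fixed transduction. Transductions compose, so we may assume that $t$ is given by a dag. A \emph{type} is an MSO theory of a sufficiently large fixed quantifier rank. There are finitely many types, and the type of a tree or context is determined by the types of its constituents. This settles the claim about sentences.

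Let $t_p$ be the subtree at a node $p$, and let $s_p$ be the part of the output induced by the pairs $(u,i)$ with $u$ in $t_p$. Suppose that such a pair is the parent, left child or right child of some $(v,i')$ outside $s_p$. Then so is $(u',i)$ whenever $(t_p,u')$ has the same type as $(t_p,u)$. Hence $u$ is determined by this type, and only boundedly many edges leave $s_p$. So $s_p$ is a bounded collection of trees with boundedly many holes, and these trees and holes can be named by types.

The collection depends only on $t_p$ and on the type of the context around $p$. It is assembled from the collections of the children of $p$ and the nodes $(p,i)$, in a way that is determined by the types involved. We take one variable for each dag node, context type and name. This gives a linear straight-line tree grammar of bounded rank for the output, and such a grammar can be turned into a TSLP in polynomial time~\cite{LMS12}.
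\end{proof}

The preorder of $t$ is MSO-definable. Therefore, if a formula with free set variables has a solution, then its lexicographically first solution is definable. We make such choices without further comment.

\section{Hierarchical graph definitions and hypergraph terms}

\subsection{\bf Hierarchical graph definitions.}
Graphs are directed and may have vertex labels, edge labels and parallel edges. A \emph{hierarchical graph definition} is a sequence of variables with one rule each. The rule for $A$ consists of a graph, a list of distinct unlabelled vertices called \emph{pins}, and a list of \emph{references} $B(z_1,\ldots,z_r)$. Here $B$ is an earlier variable with $r$ pins, and $z_1,\ldots,z_r$ are distinct vertices of the rule. The value of $A$ is obtained by adding for each reference a fresh copy of the value of $B$ and identifying its $i$-th pin with $z_i$. The last variable has no pins, and its value is the graph defined. The \emph{width} is the maximal number of vertices in a rule, pins included.

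\begin{example}
Let $A_0(y,z)$ consist of an edge from $y$ to $z$. Let $A_i(y,z)$ consist of a new vertex $v$ and the references $A_{i-1}(y,v)$ and $A_{i-1}(v,z)$. A last rule with vertices $y,z$ and references $A_n(y,z)$ and $A_n(z,y)$ gives a cycle of length $2^{n+1}$. The width is $3$. In the same way, every SSLP yields an edge-labelled cycle, and two such cycles are isomorphic if and only if the strings are conjugate.
\end{example}

Large rules are harmless if they have bounded treewidth after turning the pin list and the references into cliques. Such a rule can be split along a tree decomposition into rules with boundedly many vertices.

\subsection{\bf Hypergraphs and terms.}
Fix $k\geq2$. A \emph{hypergraph} $G$ has a finite set $E$ of hyperedges. Each hyperedge is incident with a possibly empty set of at most $k$ vertices, and it assigns a \emph{colour} in $\mathbb N$ to every ordering of this set. Every vertex is incident with some hyperedge. Isomorphisms are bijections on vertices and hyperedges that preserve incidence and colours. A graph is encoded by one unary hyperedge per vertex or loop and one binary hyperedge per remaining edge.

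For $X\subseteq E$ let $\co X=E\setminus X$. The \emph{boundary} $\partial X$ is the set of vertices incident with both $X$ and $\co X$, and $\kappa(X)=|\partial X|$. We have $\kappa(X)=\kappa(\co X)$ and
\begin{equation}\label{eq:submod}
\kappa(X\cap Y)+\kappa(X\cup Y)\leq\kappa(X)+\kappa(Y),
\end{equation}
and this inequality holds separately for the contribution of each vertex.

A \emph{$k$-term} is a tree with zero or two children per node, in which every node denotes a hypergraph with a list of at most $k$ distinct vertices, its \emph{ports}. A leaf denotes a single hyperedge, and its datum is the colour table. An inner node denotes the disjoint union of the hypergraphs of its children, with some ports of the left child identified one-to-one with ports of the right child. Its symbol specifies these identifications and selects the new ports among the old ones. We identify the leaves with $E$. The set $E_p$ of leaves below a node $p$ is the \emph{cluster} of $p$. Clearly $\kappa(E_p)\leq k$.

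A definition of width $k$ is easily turned into a dag, and thus a TSLP, for a $k$-term. We combine the hyperedges and references of a rule one at a time. As ports we keep the vertices of the rule seen so far, and in the last step only the pins among them.

A vertex can be represented by its first occurrence in a leaf. Hence vertices, a linear order on them, incidence and boundaries are MSO-definable in a $k$-term.

\begin{lemma}\label{lem:regroup}
Let a TSLP for a $k$-term for $G$ be given. Suppose that a fixed MSO formula defines the clusters of another binary tree with leaf set $E$, and that $\kappa(X)\leq k$ for each of these clusters $X$. Then one can compute in polynomial time a TSLP for a $k$-term for $G$ with these clusters, in which the ports of each node $p$ are the vertices of $\partial E_p$.
\end{lemma}
\begin{proof}
Following Courcelle~\cite{Cou96}, represent an inner node whose children have clusters $X_1,X_2$ with $\min X_1<\min X_2$ by the leaf $\min X_2$. Different nodes get different representatives. List each boundary in increasing order. Then the new tree and its symbols are MSO-definable, and Lemma~\ref{lem:mso} applies.
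\end{proof}

\section{Nested terms}

A \emph{nested term} is a $k$-term in which the ports of every node $p$ are the vertices of $\partial E_p$, and in which the root and some other inner nodes are marked. It denotes a pair $(G,\Lam)$, where $\Lam$ is the family of clusters of the marked nodes. This family is \emph{laminar}: any two members are disjoint or comparable by inclusion.

The \emph{proper parts} of $W\in\Lam$ are the maximal members of $\Lam$ strictly inside $W$, and the set $\co W$ if $W\neq E$. The other \emph{parts} of $W$ are the singletons of all remaining hyperedges. So the parts of $W$ partition $E$. The \emph{torso} of $W$ is the hypergraph with one hyperedge for each part. A singleton keeps its vertices and colours. A proper part $A$ is incident with the vertices of $\partial A$ and has some default colour. The boundary of a set of parts in the torso equals the boundary of their union in $G$.

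\begin{proposition}\label{prop:nested}
Given TSLPs for nested terms for $(G,\Lam)$ and $(G',\Lam')$, one can decide in polynomial time whether some isomorphism from $G$ to $G'$ maps $\Lam$ onto $\Lam'$, using an oracle for isomorphism of hypergraphs given by TSLPs for $k$-terms. All hypergraphs passed to the oracle are torsos of the inputs with modified colours.
\end{proposition}
\begin{proof}
We treat both inputs together, and we give the roots a mark of their own. A marked node $v$ is a \emph{successor} of its nearest marked proper ancestor $u$. It is \emph{heavy} if $|E_v|>|E_u|/2$, and \emph{light} otherwise. The \emph{heavy path} of $u$ starts in $u$ and follows heavy successors for as long as they exist.

\step{Step 1: Anchors.}
Apply Lemma~\ref{lem:factor} to the spine of every tree variable $A$, with the marked letters as $\Sigma_1$. This gives $v_0F_1\cdots F_r$. Let $(A,i)$ be the subterm described by $F_i\cdots F_r$. Every subterm with a marked root is of this form. We call $(A,i)$ an \emph{anchor} if $i=1$, or if $F_{i-1}$ does not occur in $F_i\cdots F_r$. There are only polynomially many distinct factors, so we can list all anchors in polynomial time.

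Suppose that $(A,i)$ is not an anchor. Then it contains a copy of $F_{i-1}$ and, in addition, the last leaf of the spine. So it has more leaves than $F_{i-1}$ contributes, and it is the heavy successor of $(A,i-1)$. Consequently, all light nodes are roots of anchors.

\step{Step 2: Heavy paths.}
The \emph{piece} of a marked node is the part of the term between this node and its successors. The piece of $(A,i)$ is obtained from $F_i$ by expanding the side variables down to the topmost marked nodes. These nodes are anchors of the form $(B,1)$. We get a TSLP for the piece, with anchors as leaves, by replacing bottom-up each side variable $B$ with the unmarked prefix of its spine, followed by a leaf $(B,1)$ if the spine contains a marked letter.

A \emph{letter} is a piece in which the heavy successor, if there is one, is distinguished and all light successors are named by anchors. If $i<r$ and $(A,i+1)$ is not an anchor, then the letter of $(A,i)$ depends only on $F_i$. There are only polynomially many other pairs $(A,i)$. All their successors are anchors, and we find the heavy one by comparing sizes. So there are polynomially many letters.

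The string of letters along the heavy path of an anchor $(A,i)$ consists of a substring $F_i\cdots F_{i'-1}$, one of these other letters, and possibly the string of a smaller anchor. Hence we can compute SSLPs for these strings for all anchors.

\step{Step 3: Types.}
Let $u$ be a marked node and $\pi$ an ordering of its ports. Let $\tp(u,\pi)$ be the isomorphism type of the hypergraph denoted by $u$, together with $\pi$ and the members of the laminar family inside $E_u$. We process the anchors by increasing size and assign to all pairs $(u,\pi)$ new colours, such that two pairs get the same colour if and only if they have the same type.

Let $u$ be the next anchor and let $\Lambda$ be a letter on its heavy path. All light successors in $\Lambda$ are smaller than $u$ and have been processed. Let $\pi$ order the ports of the root of $\Lambda$, and let $\pi'$ order the ports of its heavy successor ($\pi'$ is empty if there is none). Let $\Gamma(\Lambda,\pi,\pi')$ be the torso belonging to $\Lambda$, coloured as follows.
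\begin{itemize}
\item A light successor $v$ gets the colours of the pairs $(v,\cdot)$.
\item The complementary part $\co W$, if present, gets one reserved colour on $\pi$ and a second one on all other orderings.
\item The heavy successor, if present, is treated in the same way with $\pi'$ and two further reserved colours.
\end{itemize}
We obtain a TSLP for a $k$-term for this torso from the TSLP for the piece, by turning the successors into leaves and joining one more leaf for $\co W$ at the root. With the oracle we number the isomorphism classes of all these torsos, in the order in which they turn up. Numbers are never changed later. They form the table of $\Lambda$, whose left and right states are the orderings $\pi$ and $\pi'$.

Let $R(u,\pi)$ be the set of labels of runs on the heavy path of $u$ that start in $\pi$. Suppose that $\tp(u,\pi)=\tp(u',\pi')$. An isomorphism witnessing this preserves successors, their sizes and their ports. So it maps runs to runs with the same label, and $R(u,\pi)=R(u',\pi')$.

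Conversely, suppose that these two sets have a common element. Then there are isomorphisms between corresponding torsos along the two heavy paths. Consecutive ones agree on the shared ports, because both respect the orderings chosen by the runs. Each of them extends into the light successors, because it preserves their colours. The union of these maps shows that $\tp(u,\pi)=\tp(u',\pi')$.

Hence two types are equal if and only if the least elements of the two sets are equal. We compute these elements with Lemma~\ref{lem:run} and compare them. In the end we compare the types of the two roots.
\end{proof}

\section{Wheels}

Fix a constant $d$. In this section, a \emph{hub} is a vertex incident with more than $d$ hyperedges. Two hyperedges are \emph{adjacent} if they share a vertex that is not a hub. Components and distances refer to this relation. A \emph{layout} of a component $C$ with $N$ hyperedges is a bijection $\lambda\colon\Z_N\to C$ such that
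\begin{itemize}
\item[(L1)] if $\lambda(i)$ and $\lambda(i')$ are adjacent, then $i$ and $i'$ have cyclic distance at most $d$, and
\item[(L2)] $\lambda(i)$ and $\lambda(i+1)$ have distance at most $d$ for all $i$.
\end{itemize}
A hypergraph is a \emph{$d$-wheel} if it has at most $k$ hubs and all its components have at most $d$ hyperedges, except possibly for one component, which has a layout.

\begin{proposition}\label{prop:wheel}
For fixed $k$ and $d$, isomorphism of $d$-wheels given by TSLPs for $k$-terms can be decided in polynomial time.
\end{proposition}
\begin{proof}
Number the hubs of the second wheel and try all numberings for the first. From now on, isomorphisms have to respect these numbers. Let $N_0\geq d$ be a constant that is large enough for the steps below. An MSO transduction writes a string with one block for each component of size at most $N_0$. The block consists of the incidence pattern followed by the colour tables. Lemma~\ref{lem:factor} yields the distinct blocks and their multiplicities, so we can compare the two multisets of small components.

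It remains to compare two components $C$ and $C'$ of the same size $N>N_0$ that have layouts. A layout is described by its first hyperedge and by saying, for each hyperedge, which of the boundedly many hyperedges at distance at most $d$ comes next. So we can fix MSO-definable layouts.

\step{Step 1: Layouts are almost unique.}
Let $\lambda,\mu$ be layouts of $C$ and put $L=d^2$. By (L1) and (L2), the map $\mu^{-1}\lambda$ and its inverse send consecutive indices to indices at cyclic distance at most $L$. Lift them to maps $F,F'\colon\Z\to\Z$ whose values at consecutive integers differ by at most $L$. Each step of $FF'$ and of $F'F$ is congruent to $1$ modulo $N$ and has absolute value at most $L^2$. So both maps are translations. Thus $F$ is a bijection, and the steps of $F^{-1}$ are also at most $L$.

Let $I_a=F(\Z_{\leq a})$. If exactly one of two consecutive integers lies in $I_a$, then their preimages are within $L$ of $a$, so both integers are within $L^2$ of $F(a)$. Since $I_a$ and its complement are infinite, $I_a$ contains one of the two half-lines outside $[F(a)-L^2,F(a)+L^2]$ and avoids the other. The direction is the same for all $a$. After reflecting $\mu$ if necessary, $I_a$ contains the left half-line.

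For a set $I$ that differs from $\Z_{\leq0}$ in finitely many elements, put $\ch(I)=|I\setminus\Z_{\leq0}|-|\Z_{\leq0}\setminus I|$. As $F$ is a bijection, $\theta=\ch(F(I))-\ch(I)$ does not depend on $I$. Taking $I=\Z_{\leq a}$ gives
\begin{equation}\label{eq:displace}
|F(a)-a-\theta|\leq L^2+1\qquad\text{for all }a\in\Z.
\end{equation}
We call $\mu$ \emph{aligned} with $\lambda$ if no reflection was needed and there is a lift $F_\mu$ with $\theta=0$. Since $\theta$ is additive under composition, this is an equivalence relation. Every layout is aligned with a rotation of $\lambda$ or of its reflection.

Define $\pos(\lambda(a))=(\min_\mu F_\mu(a))\bmod N$, where $\mu$ ranges over the layouts aligned with $\lambda$. This function depends only on the class of $\lambda$, and rotating $\lambda$ adds a constant to it. It is MSO-definable as a bounded offset from $\lambda$. Indeed, by \eqref{eq:displace} an aligned layout is described by one bounded offset per hyperedge, subject to local conditions.

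\step{Step 2: Windows.}
For $i\in\Z_N$ let the \emph{window} $U_i$ consist of the hyperedges $e\in C$ such that $\pos(e)$ has cyclic distance at most $d+2L^2+2$ from $i$. Define $U'_i$ for $C'$ in the same way. Windows have bounded size. By (L1) and \eqref{eq:displace}, the windows that contain a given hyperedge or non-hub vertex form an arc of $\Z_N$. Hence $C$ is obtained from its windows by gluing consecutive ones along their common elements.

An isomorphism from $C'$ to $C$ has \emph{shift} $\sigma$ if it maps $U'_i$ to $U_{i+\sigma}$ for all $i$. We run the rest of the algorithm twice, for the layout of $C$ and for its reflection. By Step~1, every isomorphism has a shift in one of the two cases.

A \emph{state} at $i$ is an enumeration of the hyperedges and of the non-hub vertices of $U_i$. Let $q$ bound the number of states. The table entry for a state at $i$ and a state at $i+1$ is the isomorphism type of $U_i\cup U_{i+1}$ with the two enumerations. A transduction writes descriptions of $U_0\cup U_1,\ldots,U_{N-1}\cup U_0$, each with the enumerations given by the order of the term. By Lemma~\ref{lem:factor} we get an SSLP for this sequence over polynomially many letters. We compute their tables, using one numbering of the types for both $C$ and $C'$.

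A run of length $N$ ends in the window in which it starts. Its \emph{twist} is the permutation that relates its first and its last state. By the gluing property, the label and the twist of such a run determine the component with its sequence of windows up to isomorphism. So an isomorphism with a given shift $\sigma$ exists if and only if two least labels agree: that of the runs of length $N$ with trivial twist starting at $0$ in $C'$, and that of such runs starting at $\sigma$ in $C$. We can test this by Lemma~\ref{lem:run}.

\step{Step 3: Finding the shift.}
Let $z(i,p)$ be the least label of an infinite run that starts at $i$ in state $p$. Its prefixes are least labels of finite runs. Its suffix after $\ell$ symbols is $z(i+\ell,p')$ for some $p'$. Put $P=q!\,N$. Two of the suffixes of $z(0,p)$ after $0,N,\ldots,qN$ symbols are equal. Hence the suffix $y_p$ after $qN$ symbols has period $P$, and it is again of the form $z(0,p')$. Lemma~\ref{lem:run} gives an SSLP for its prefix of length $2P$.

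Let $z$ be one of the words $y_p$ for $C'$, and let $\delta$ be its least period. Suppose that there is an isomorphism with shift $\sigma\in\{0,\ldots,N-1\}$. Then $z=z(\sigma,p_1)$ in $C$ for some $p_1$, so the suffix of $z$ after $N-\sigma$ symbols is $z(0,p)$ in $C$ for some $p$. Since $z$ has period $P$, it is the suffix of $y_p$ after $s$ symbols for some $s\equiv\sigma\pmod N$. The set of all $s$ for which this suffix equals $z$ has the form $s_0+\delta\mathbb N$. We compute $s_0$ and $\delta$ by pattern matching in the prefixes of length $2P$.

For every $s\in s_0+\delta\mathbb N$, some run of length $N$ in $C$ that starts at $s \bmod N$ is labelled by the first $N$ symbols of $z$. Two of the runs for $s_0,s_0+\delta,\ldots,s_0+q\delta$ have the same twist. So $C$ has an automorphism with shift $h\delta$ for some $1\leq h\leq q$. Composing with its powers yields an isomorphism with shift $s_0+i\delta$ for some $0\leq i<q$. It therefore suffices to test these $q$ shifts for each of the at most $q$ states $p$.
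\end{proof}

\section{Decomposing along cuts}

A hypergraph is \emph{$(j,m)$-connected} if $\kappa(X)<j$ implies $|X|\leq m$ or $|\co X|\leq m$. In this section we fix $0\leq j\leq k$ and $m\geq1$, and $G$ is a $(j,m)$-connected hypergraph.

\subsection{\bf Solid cuts.}
A \emph{cut} is a set $X\subseteq E$ with $\kappa(X)\leq j$ and $|X|,|\co X|>m$. Thus $\kappa(X)=j$. From \eqref{eq:submod} we get:
\begin{itemize}
\item[(U)] If $X,Y$ are cuts and $|X\cap Y|,|\co X\cap\co Y|>m$, then $X\cap Y$ and $X\cup Y$ are cuts.
\end{itemize}
The \emph{bridges} of a cut $X$ are the classes of the equivalence relation on $E$ generated by sharing a vertex outside $\partial X$. Both $X$ and $\co X$ are unions of bridges. A bridge is \emph{full} if it is incident with all vertices of $\partial X$. The bridges in $X$ with a given boundary $T\subsetneq\partial X$ together contain at most $m$ hyperedges, by $(j,m)$-connectivity. Hence:
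\begin{itemize}
\item[(B)] At most $2^km$ hyperedges of a cut $X$ lie in bridges that are not full.
\end{itemize}
A cut $X$ is \emph{clean} if $X$ or $\co X$ is a single bridge. The \emph{corners} of $X$ and $Y$ are the sets $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $\co X\cap\co Y$. The two sets \emph{$\ell$-cross} if all corners have more than $\ell$ elements. Put $c=4m$ and
\[
X\preceq Y\quad:\Longleftrightarrow\quad|X\setminus Y|\leq c\ \text{ and }\ |X|\leq|Y|.
\]
This is equivalent to $|X\setminus Y|\leq\min(c,|Y\setminus X|)$, so it is MSO-definable. It is also equivalent to $\co Y\preceq\co X$.

\begin{lemma}\label{lem:loss}
There is a constant $b$, depending only on $k$ and $m$, such that for every cut $X$ with $|X|>3c$ the following holds. The union of the sets $X\setminus Y$, over all clean cuts $Y$ with $X\preceq Y$ and $|\co Y|>3c$, has at most $b$ elements.
\end{lemma}
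\begin{proof}
Let $Y$ be such a cut, $D=X\setminus Y$ and $X'=X\cap Y$. By (U), $X'$ is a cut. Let $D_1$ be the set of hyperedges that can be reached from a vertex of $\partial X\setminus\partial X'$ along a path with hyperedges in $D$ and vertices outside $\partial X'$. No vertex of such a path is incident with $X'$, so each of them is incident with at most $c$ hyperedges of $X$. As $|D|\leq c$, the set $D_1$ lies in a set of bounded size that does not depend on $Y$. In particular, only boundedly many sets $X''=X\setminus D_1$ arise as $Y$ varies.

Suppose that $v\in\partial X''\setminus\partial X'$. Then $v$ is not incident with $X'$. So it is incident with some $e\in D\setminus D_1$, and also with $D_1$ or $\co X$. Either way we get $e\in D_1$, a contradiction. Hence $X''$ is a cut with the same boundary as $X'$, and $D\setminus D_1$ is a union of its bridges.

Suppose that one of these bridges, say $B$, is full. Then every vertex of $\partial X'$ is incident with $X'\subseteq Y$ and with $B\subseteq\co Y$, so $\partial Y=\partial X'$. Since $|B|\leq c<|\co Y|$ and $Y$ is clean, $Y$ is a single bridge. Thus $Y=X'$, and $|X|\leq|Y|$ gives $D=\emptyset$, a contradiction. So $D$ consists of $D_1$ and of bridges in $X''$ that are not full, and (B) completes the proof.
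\end{proof}

Put $M=b+2^km+3c$. A cut $X$ is \emph{solid} if it is clean, $|X|,|\co X|>M$, and no cut $c$-crosses it. Complements of solid cuts are solid.

\begin{lemma}\label{lem:near}
Let $P$ be a cut with $|P|,|\co P|>M+2m$ that is not $2m$-crossed by any cut. Then $P$ differs from a solid cut in at most $2m$ elements.
\end{lemma}
\begin{proof}
If both $P$ and $\co P$ could be split into two unions of bridges with more than $2m$ elements each, then two of these unions would form a cut that $2m$-crosses $P$. So one side, say $P$, cannot be split in this way. As $|P|>6m$, it contains a bridge $P'$ with more than $2m$ elements, and then $|P\setminus P'|\leq2m$. The set $P'$ is a clean cut with both sides larger than $M$. A cut that $4m$-crosses $P'$ would $2m$-cross $P$.
\end{proof}

\subsection{\bf A laminar family.}
The relation $\preceq$ is transitive on solid cuts. Indeed, $X\preceq Y\preceq Z$ implies $|X\setminus Z|\leq2c$, so $X\cap Z$ and $\co X\cap\co Z$ have more than $c$ elements. Hence $X\setminus Z$ or $Z\setminus X$ has at most $c$ elements, and the former is the smaller one because $|X|\leq|Z|$. Moreover, by looking at a smallest corner we see that any two solid cuts $X,Y$ satisfy
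\begin{equation}\label{eq:four}
X\preceq Y,\quad Y\preceq X,\quad X\preceq\co Y\quad\text{or}\quad\co X\preceq Y.
\end{equation}
Write $X\prec Y$ if $X\preceq Y$ but not $Y\preceq X$, that is, if $X\preceq Y$ and $|X|<|Y|$. For solid cuts $X$ and $X_0$ we define
\begin{align*}
X^-&=\textstyle\bigcap\{Y\mid Y\text{ solid},\ X\preceq Y\},\\
\Ori(X_0)&=\{X\mid X\text{ solid},\ X\preceq X_0\text{ or }X\prec\co{X_0}\},\\
\Lam(X_0)&=\{X^-\mid X\in\Ori(X_0)\}\cup\{E\}.
\end{align*}
We say that $\Lam$ is a \emph{decomposition} of $G$ if $\Lam=\Lam(X_0)$ for a solid cut $X_0$, or if $G$ has no solid cut and $\Lam=\{E\}$.

\begin{lemma}\label{lem:laminar}
A decomposition $\Lam$ is laminar, and every $W\in\Lam$ satisfies:
\begin{enumerate}
\item Every proper part of $W$ is a cut, both its sides have more than $2^km+3c$ elements, and it differs from a solid cut in at most $b$ elements.
\item For every solid cut $X$, one of $X,\co X$ meets at most $b+1$ parts of $W$.
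\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lam=\Lam(X_0)$, the other case being trivial. We have $X^-\subseteq X$, and $|X\setminus X^-|\leq b$ by Lemma~\ref{lem:loss}. The set $X^-$ is an intersection of cuts $X\cap Y$, so it is a cut by repeated use of (U). This proves~(1).

By \eqref{eq:four}, $\Ori(X_0)$ contains at least one of $X,\co X$. It does not contain both. Indeed, $X\preceq Z$ and $\co X\preceq Z$ would give $|\co Z|\leq2c$, while $X\preceq X_0$ and $\co X\prec\co{X_0}$ would give $|E|<|E|$. Since $\Ori(X_0)$ is downward closed, the last case of \eqref{eq:four} does not occur for $X,Y\in\Ori(X_0)$. If $X\preceq Y$, then $X^-\subseteq Y^-$ by transitivity. If $X\preceq\co Y$, then $X^-\subseteq\co Y$, so $X^-$ and $Y^-$ are disjoint. Hence $\Lam$ is laminar.

For (2) we may assume that $X\in\Ori(X_0)$. If $W\subseteq X^-$, then $\co X$ lies in the part $\co W$. Otherwise $X^-$ is disjoint from $W$ or strictly inside $W$, and so it lies in a single part.
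\end{proof}

\subsection{\bf The torsos.}

\begin{proposition}\label{prop:torsos}
There are constants $d$ and $m'$, depending only on $k$ and $m$, such that every torso of a decomposition of $G$ is $(j+1,m')$-connected or a $d$-wheel.
\end{proposition}
\begin{proof}
Put $\beta=M+2m$, $r=c+b+1$, $d=(6r+2m+1)\beta$ and $m'=3rd\beta$. Consider the parts of some $W\in\Lam$, and suppose that the torso is not $(j+1,m')$-connected. Then there is a cut $Y$ such that both $Y$ and $\co Y$ are unions of more than $m'$ parts. Lemmas~\ref{lem:near} and~\ref{lem:laminar} imply:
\begin{itemize}
\item[($*$)] If a cut $P$ is not $2m$-crossed by any cut, then $P$ or $\co P$ meets at most $\beta$ parts.
\end{itemize}

\step{Step 1: A flower with small petals.}
A \emph{flower} is a cyclically ordered partition of $E$ into $s\geq4$ \emph{petals} $P_1,\ldots,P_s$, each with more than $2m$ elements, such that all $P_i$ and all $P_i\cup P_{i+1}$ are cuts. By (U), every union of between $1$ and $s-1$ consecutive petals is then a cut. We call such a union an \emph{arc}. By $(*)$ some cut $2m$-crosses $Y$, and the four corners form a flower. Among all flowers whose petals each lie in $Y$ or in $\co Y$, take one with $s$ maximal.

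Suppose that a cut $Z$ $2m$-crosses a petal, say $P_1$, and let $R=P_3\cup\cdots\cup P_s$. Each of $P_2$, $R$, $Z\setminus P_1$ and $\co Z\setminus P_1$ has more than $2m$ elements. So, after exchanging $Z$ and $\co Z$ if necessary, $|Z\cap P_2|>m$ and $|\co Z\cap R|>m$. Put $Q=P_1\cap Z$ and $Q'=P_1\setminus Z$. By (U), the following sets are cuts: $Q$, $Q'$, $Z\cup P_2$, the set $(Z\cup P_2)\cap(P_1\cup P_2)=Q\cup P_2$, and the union of the latter with $P_2\cup\cdots\cup P_{s-1}$. The complement of this union is $P_s\cup Q'$. So $Q',Q,P_2,\ldots,P_s$ is a flower, contradicting the maximality of $s$.

The complement of a petal contains $Y$ or $\co Y$. Hence, by $(*)$, every petal meets at most $\beta$ parts. It follows that $s\geq2m'/\beta=6rd$.

\step{Step 2: Every part meets fewer than $3r$ petals.}
Suppose that a proper part $A$ meets at least $3r$ petals. Split the flower into three arcs $J_1,J_2,J_3$, each with at least $r$ petals that meet $A$. The set $\co A$ contains at least $2m'$ parts, so it meets at least $6r$ petals. We may thus assume that $J_1$ contains $2r$ petals meeting $\co A$. Split $J_1$ into two arcs with at least $r$ such petals each, and let $J$ be the one next to $J_2$. Then all corners of $A$ and the cut $J\cup J_2$ have at least $r>c+b$ elements. By Lemma~\ref{lem:laminar}(1), $J\cup J_2$ therefore $c$-crosses a solid cut, which is impossible.

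\step{Step 3: Hubs.}
Let a vertex $v$ be incident with two non-consecutive petals $P_a$ and $P_{a'}$, and let $I$ be one of the two arcs strictly between them. For $P_a\cup I$ and $I\cup P_{a'}$, inequality \eqref{eq:submod} is an equality. The vertex $v$ contributes $2$ to the right-hand side, so $v\in\partial I$. It follows that every vertex is incident with exactly one petal, with exactly two consecutive petals, or with all petals.

Let $H$ be the set of vertices of the last kind. Since $H\subseteq\partial P_1$, we have $|H|\leq j$. By Step~2, a vertex of $H$ is incident with at least $s/(3r)>d$ parts. Every other vertex is incident with at most $2\beta\leq d$ parts. So $H$ is the set of hubs of the torso. In the rest of the proof, connectivity in $G$ also refers to sharing vertices outside $H$.

The \emph{core} of a singleton part is the part itself. A proper part $A$ contains a full bridge, by (B) and Lemma~\ref{lem:laminar}(1). This bridge is connected, because no vertex of $H$ is incident with $A$ only. Let the core of $A$ be the component of $A$ that contains it. In both cases the core is connected, and it is incident with all vertices that the part has in the torso. Hence two parts lie in the same component of the torso if and only if their cores lie in the same component of $G$.

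Let the \emph{position} of a part be any petal that meets its core. Each petal is the position of at most $\beta$ parts. The petals that meet a core form an arc of fewer than $3r$ petals. So adjacent parts have positions at cyclic distance less than $6r$.

\step{Step 4: Components.}
If $|H|=j$, then every petal has boundary $H$, and every component of $G$ lies in one petal. Then all components of the torso have at most $\beta$ elements, and we are done.

Now let $|H|<j$. For an arc $J$ choose $v\in\partial J\setminus H$, and let $C_J$ be the component of $J$ incident with $v$. The boundary of $J\setminus C_J$ is contained in $\partial J\setminus\{v\}$, so $|J\setminus C_J|\leq m$. Therefore $C_J$ meets every petal of $J$, and $J\subseteq J'$ implies $C_J\subseteq C_{J'}$. So all sets $C_J$ lie in one component $K$ of $G$, which meets every petal. Furthermore:
\begin{itemize}
\item[($**$)] Let $e$ lie in a component of $G$ with more than $m$ elements, and let $J$ contain all petals within distance $m$ of the petal of $e$. Then $e\in C_J$.
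\end{itemize}
Indeed, $e$ lies in a connected set of $m+1$ hyperedges, and this set is contained in $J$. By $(**)$, all components of $G$ other than $K$ have at most $m$ elements, and so do the corresponding components of the torso.

Order the parts whose cores lie in $K$ cyclically by position, breaking ties arbitrarily. We claim that this is a layout. Condition (L1) holds because $6r\beta\leq d$. For (L2), note that a component of a part other than its core is a whole component of $G$. It is not $K$, by Step~2. So every element of $K$ lies in a core. Since $K$ meets every petal, consecutive parts in our order have positions at distance at most $6r$. Choose elements of their cores in these two petals. By $(**)$ they are connected within an arc of at most $6r+2m+1$ petals. This arc meets at most $d$ parts, which proves (L2).
\end{proof}

\subsection{\bf Computing decompositions.}
The decomposition $\Lam(X_0)$ is MSO-definable from $X_0$. The proof of the next lemma uses the familiar fact that contracting a well-connected set does not increase branch-width; cf.~\cite{HO08}.

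\begin{lemma}\label{lem:compute}
Given a TSLP for a $k$-term $t$ for $G$ in which a fixed MSO formula defines a solid cut $X_0$, one can compute in polynomial time a TSLP for a nested term for $(G,\Lam(X_0))$.
\end{lemma}
\begin{proof}
Let $W\in\Lam(X_0)$. For a proper part $A$ of $W$, let $p(A)$ be the first node of $t$ in postorder with $|A\cap E_{p(A)}|>m$. This intersection has at most $2m$ elements, so also $|A\setminus E_{p(A)}|>m$. Subdivide the edge above $p(A)$ and attach a new leaf $A$ to it. Several parts on one edge are attached one after the other, ordered by their first elements. Then delete the old leaves that belong to proper parts, and remove the nodes that have become superfluous. We obtain a binary tree $t_W$ whose leaves are the parts of $W$.

We claim that every edge of $t_W$ splits $E$ into two sets with at most $k$ boundary vertices. For the edge at a new leaf this holds because $\kappa(A)=j$. Any other edge comes from an edge of $t$, with sides $Z$ and $\co Z$, and the new split arises by moving each proper part $A$ entirely to one side. By the choice of $p(A)$, that side already contains more than $m$ elements of $A$. If it is $Z$, then $\kappa(Z\cap A)\geq j$, and \eqref{eq:submod} gives
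\[
\kappa(Z\cup A)\leq\kappa(Z)+\kappa(A)-\kappa(Z\cap A)\leq\kappa(Z).
\]
The other case is symmetric. The parts are disjoint, so we can move them one at a time. This proves the claim.

If $W\neq E$, root $t_W$ at the leaf $\co W$ and remove this leaf. Substituting the trees $t_W$ into each other gives a binary tree with leaf set $E$. Its clusters include $\Lam(X_0)$, have at most $k$ boundary vertices, and are MSO-definable in $t$. Apply Lemma~\ref{lem:regroup}, and let the transduction mark the members of $\Lam(X_0)$.
\end{proof}

A solid cut is \emph{central} if its size is maximal among the solid cuts of size at most $|E|/2$.

\begin{lemma}\label{lem:central}
Suppose that $G$ has a solid cut.
\begin{enumerate}
\item If $X_0$ and $X_1$ are central, then $\Lam(X_1)$ equals $\Lam(X_0)$ or $\Lam(\co{X_0})$.
\item Given a TSLP for a $k$-term for $G$, one can compute in polynomial time TSLPs for nested terms for $(G,\Lam(X_0))$ and $(G,\Lam(\co{X_0}))$, where $X_0$ is some central cut.
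\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $X\prec\co{X_0}$, then $|\co X|>|X_0|$, and centrality gives $|X|<|E|/2$. Since $\Ori(X_0)$ contains one cut from each complementary pair, it consists of all solid cuts of size less than $|E|/2$, together with those $X\preceq X_0$ that have size $|E|/2$. This proves the claim if $|X_0|<|E|/2$. Otherwise, \eqref{eq:four} shows that $X_1$ is equivalent under $\preceq$ to $X_0$ or to $\co{X_0}$, and the claim follows as well.

(2) Apply Lemma~\ref{lem:compute} to the first solid cut. In the resulting term, every solid cut or its complement contains a cluster and exceeds it by at most $b$ elements. By Lemma~\ref{lem:mso}, we can label each node $p$ with the set of all $\delta\leq b$ such that some solid cut $X\supseteq E_p$ satisfies $|X\setminus E_p|=\delta$. We need a node $p$ and a number $\delta$ in its label for which $|E_p|+\delta$ is closest to $|E|/2$. Cluster sizes decrease along a spine, so we find the best node for each $\delta$ and each spine by binary search.

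Give one optimal node $p$ a special label. The first solid cut $X\supseteq E_p$ with $|X\setminus E_p|=\delta$ is now definable by one of $b+1$ fixed formulas. One of $X,\co X$ is central, and we know which one from $|E_p|+\delta$. Apply Lemma~\ref{lem:compute} to both.
\end{proof}

\section{Testing isomorphism}

\subsection{\bf Bounded width.}

\begin{theorem}\label{thm:main}
For every fixed $k$, isomorphism of hypergraphs given by TSLPs for $k$-terms can be decided in polynomial time.
\end{theorem}
\begin{proof}
Let $m_0=1$. For $0\leq j\leq k$, let $d_j$ and $m_{j+1}$ be the constants $d$ and $m'$ of Proposition~\ref{prop:torsos} for $m=m_j$. We show by downward induction on $j$ that the problem is in $\Ptime$ for $(j,m_j)$-connected inputs. Every hypergraph is $(0,m_0)$-connected, so this proves the theorem.

Let $j=k+1$. A $k$-term with at least two leaves has a cluster $X$ with $|E|/3\leq|X|\leq2|E|/3$, and $\kappa(X)\leq k$. Hence $|E|\leq3m_{k+1}$, and we can decompress the inputs.

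Now let $j\leq k$, and let $G,G'$ be the inputs. By Lemma~\ref{lem:mso} we can test whether they have solid cuts. If only one of them does, they are not isomorphic. If neither does, each is the only torso of its decomposition, and we use the oracle described below. Otherwise we apply Lemma~\ref{lem:central}, obtaining central cuts $X_0$ of $G$ and $X'_0$ of $G'$. An isomorphism from $G'$ to $G$ maps $X'_0$ to a central cut, and hence it maps $\Lam(X'_0)$ onto $\Lam(X_0)$ or $\Lam(\co{X_0})$. We test both possibilities with Proposition~\ref{prop:nested}.

It remains to implement the oracle. By Proposition~\ref{prop:torsos}, each of the two hypergraphs in a query is $(j+1,m_{j+1})$-connected or a $d_j$-wheel, since these properties do not depend on colours. The first property is expressible in MSO, so we can test it. If both hypergraphs have it, we use the induction hypothesis. If only one has it, the answer is negative. If neither has it, we use Proposition~\ref{prop:wheel}. Each of the $k+1$ levels is a polynomial time Turing reduction, so the total time is polynomial.
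\end{proof}

\begin{corollary}\label{cor:main}
For every fixed $k\geq2$, isomorphism of graphs given by hierarchical graph definitions of width at most $k$ is $\Ptime$-complete.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. Isomorphism of unordered trees given by dags is $\Ptime$-hard, see~\cite{LMP15}, and a dag for a tree translates into a definition of width~$2$.
\end{proof}

\subsection{\bf Unbounded width.}

\begin{theorem}\label{thm:unbounded}
Isomorphism of graphs given by arbitrary hierarchical graph definitions is $\CeqP$-hard and belongs to $\PSPACE$. If the vertices in a reference need not be distinct, the problem is $\PSPACE$-complete.
\end{theorem}
\begin{proof}
\emph{Upper bound.} After replacing labels and directions by the usual gadgets, we have two simple graphs with at most exponentially many vertices and polynomial treewidth. Vertices can be named by derivation paths, and adjacency can be tested in polynomial space. Grohe and Verbitsky~\cite[Theorem~6.1]{GV06} showed that a graph with $N$ vertices and treewidth $w$ is distinguished from every non-isomorphic graph by a first-order sentence with counting quantifiers of depth less than $2(w+1)\log_2N+8w+9$. In our case this depth is polynomial. Two tuples of vertices are equivalent for depth $i+1$ if and only if they have the same atomic type and, in every equivalence class for depth $i$, the same number of extensions by one vertex. This recursion can be evaluated in polynomial space.

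\step{$\CeqP$-hardness.}
It is $\CeqP$-complete to decide whether two 3-CNF formulas, both with $n$ variables and $\ell$ clauses, have the same number of satisfying assignments. We use $3n$ pins, grouped into $n$ triples. The value of each grammar variable consists of vertices that are adjacent to exactly one pin of each triple and to nothing else. Counting these vertices by their neighbourhoods gives a vector in $(\Z^3)^{\otimes n}$. A pair of grammar variables \emph{represents} the difference of their vectors. With a constant number of new rules we can add two represented vectors, negate one, or permute a triple. Hence we can apply any fixed element of $\Z[S_3]$ to one tensor factor.

Let $u_0=e_1-e_3$ and $u_1=e_2-e_3$. The action of $S_3$ on the plane spanned by $u_0,u_1$ is absolutely irreducible. So there is an integer $\gamma\geq1$ such that $\gamma$ times any integer $2\times2$ matrix is induced by an element of $\Z[S_3]$. A single vertex represents $e_1^{\otimes n}$, from which we get $u_0^{\otimes n}$. Up to powers of $\gamma$, we now do the following.
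\begin{itemize}
\item Apply $u_0\mapsto u_0+u_1$ to all factors. This gives the sum of all $2^n$ basis tensors, one for each assignment.
\item For each clause apply $1-\Pi$, where $\Pi$ is the product of the three projections onto the values that falsify its literals.
\item Apply $u_0,u_1\mapsto u_0$ to all factors.
\end{itemize}
The result is $\gamma^{2n+3\ell}u_0^{\otimes n}$ times the number of satisfying assignments. Let $(A,B)$ represent the difference of the results for the two formulas. Attach $A$, respectively $B$, to $3n$ vertices with distinct labels. The two graphs are isomorphic if and only if this difference is zero.

\step{$\PSPACE$-hardness with repeated vertices.}
We adapt the reduction for non-linear tree grammars from~\cite{LMP15}, using the gadgets of~\cite{JKMT03}. Take a quantified Boolean formula with variables $x_1,\ldots,x_n$ and negations only in literals. For each subformula $\psi$ we define $A_\psi$ and $B_\psi$, with pins $T,F,x_1,\ldots,x_n$ and one more pin to which a tree is attached. Each $x_i$ will be identified with $T$ or $F$, and every leaf of the tree has an edge to $T$ or $F$. The two trees will be isomorphic, including these edges, if and only if $\psi$ is true.

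For a literal in $x_i$, the tree $A_\psi$ is a leaf with an edge to $x_i$. The tree $B_\psi$ is a leaf with an edge to $T$ if the literal is positive, and to $F$ otherwise. Write $\langle\cdot,\cdot\rangle$ for a new root with two differently labelled edges, and $\{\cdot,\cdot\}$ for a new root with two equally labelled edges. For a conjunction use $\langle A_1,A_2\rangle$ and $\langle B_1,B_2\rangle$. For a disjunction use $\{\langle A_1,A_2\rangle,\langle B_1,B_2\rangle\}$ and $\{\langle A_1,B_2\rangle,\langle B_1,A_2\rangle\}$. A quantifier over $x_i$ is a conjunction or disjunction of two copies of its body, where the references pass $T$, respectively $F$, in place of $x_i$. The last rule gives $T$ and $F$ labels of their own.
\end{proof}

\section{Future work}

Our algorithm composes $k+1$ polynomial time reductions, so its exponent grows with $k$. We do not know whether time $f(k)\cdot n^{O(1)}$ is possible for definitions of size $n$. The exact complexity for unbounded width with distinct vertices in references also remains open.

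Two other restrictions seem worth studying. If only the number of pins is bounded, the problem contains ordinary graph isomorphism, and one may ask whether it reduces to it. One may also ask for an analogue of Theorem~\ref{thm:main} for compressed clique-width expressions. For cographs this follows from~\cite{GLMRS}, since their isomorphism is equality of expressions modulo associativity and commutativity. Our analysis of the torsos, however, depends on vertex separators.

\begin{thebibliography}{99}

\bibitem{AO08}
J.~Aikin and J.~Oxley.
\newblock The structure of crossing separations in matroids.
\newblock {\em Adv. Appl. Math.}, 41(1):10--26, 2008.

\bibitem{Bod90}
H.~L. Bodlaender.
\newblock Polynomial algorithms for graph isomorphism and chromatic index on partial $k$-trees.
\newblock {\em J.~Algorithms}, 11(4):631--643, 1990.

\bibitem{BCKP26}
R.~Bourneuf, J.~Carmesin, J.~Kurkofka, and T.~Planken.
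\newblock An approximate cactus-decomposition for vertex-connectivity.
\newblock arXiv:2611.01772, 2026.

\bibitem{CW13}
B.~Clark and G.~Whittle.
\newblock Tangles, trees, and flowers.
\newblock {\em J.~Combin. Theory Ser.~B}, 103(3):385--407, 2013.

\bibitem{Cou96}
B.~Courcelle.
\newblock The monadic second-order logic of graphs X: Linear orderings.
\newblock {\em Theor. Comput. Sci.}, 160:87--143, 1996.

\bibitem{CE12}
B.~Courcelle and J.~Engelfriet.
\newblock {\em Graph Structure and Monadic Second-Order Logic}.
\newblock Cambridge University Press, 2012.

\bibitem{CE80}
W.~H. Cunningham and J.~Edmonds.
\newblock A combinatorial decomposition theory.
\newblock {\em Canad. J.~Math.}, 32(3):734--765, 1980.

\bibitem{ES17}
M.~Elberfeld and P.~Schweitzer.
\newblock Canonizing graphs of bounded tree width in logspace.
\newblock {\em ACM Trans. Comput. Theory}, 9(3), 2017.

\bibitem{EM99}
J.~Engelfriet and S.~Maneth.
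\newblock Macro tree transducers, attribute grammars, and MSO definable tree translations.
\newblock {\em Inf. Comput.}, 154(1):34--91, 1999.

\bibitem{GLMRS}
A.~Gasc\'on, M.~Lohrey, S.~Maneth, C.~P. Reh, and K.~Sieber.
\newblock Grammar-based compression of unranked trees.
\newblock {\em Theory Comput. Syst.}, 64(1):141--176, 2020.
\newblock Statement numbers refer to the arXiv version of February 2018.

\bibitem{GM15}
M.~Grohe and D.~Marx.
\newblock Structure theorem and isomorphism test for graphs with excluded topological subgraphs.
\newblock {\em SIAM J.~Comput.}, 44(1):114--159, 2015.

\bibitem{GV06}
M.~Grohe and O.~Verbitsky.
\newblock Testing graph isomorphism in parallel by playing a game.
\newblock In {\em Proc.~ICALP 2006}. Long version: arXiv:cs/0603054.

\bibitem{HO08}
P.~Hlin\v{e}n\'y and S.~Oum.
\newblock Finding branch-decompositions and rank-decompositions.
\newblock {\em SIAM J.~Comput.}, 38(3):1012--1032, 2008.

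\bibitem{JKMT03}
B.~Jenner, J.~K\"obler, P.~McKenzie, and J.~Tor\'an.
\newblock Completeness results for graph isomorphism.
\newblock {\em J.~Comput. Syst. Sci.}, 66(3):549--566, 2003.

\bibitem{Jez15}
A.~Je\.z.
\newblock Faster fully compressed pattern matching by recompression.
\newblock {\em ACM Trans. Algorithms}, 11(3):20:1--20:43, 2015.

\bibitem{LW92}
T.~Lengauer and K.~W. Wagner.
\newblock The correlation between the complexities of the nonhierarchical and hierarchical versions of graph problems.
\newblock {\em J.~Comput. Syst. Sci.}, 44(1):63--93, 1992.

\bibitem{LW88}
T.~Lengauer and E.~Wanke.
\newblock Efficient solution of connectivity problems on hierarchically defined graphs.
\newblock {\em SIAM J.~Comput.}, 17(6):1063--1080, 1988.

\bibitem{Loh12}
M.~Lohrey.
\newblock Algorithmics on SLP-compressed strings: a survey.
\newblock {\em Groups Complexity Cryptology}, 4(2):241--299, 2012.

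\bibitem{Loh12b}
M.~Lohrey.
\newblock Model-checking hierarchical structures.
\newblock {\em J.~Comput. Syst. Sci.}, 78(2):461--490, 2012.

\bibitem{LMP15}
M.~Lohrey, S.~Maneth, and F.~Peternek.
\newblock Compressed tree canonization.
\newblock In {\em Proc.~ICALP 2015, Part II}, 337--349. Springer, 2015. Long version: arXiv:1502.04625.

\bibitem{LMS25}
M.~Lohrey, S.~Maneth, and M.~L. Schmid.
\newblock FO-query enumeration over SLP-compressed structures of bounded degree.
\newblock In {\em Proc.~MFCS 2025}, LIPIcs 345, 2025. arXiv:2506.19421.

\bibitem{LMS12}
M.~Lohrey, S.~Maneth, and M.~Schmidt-Schau{\ss}.
\newblock Parameter reduction and automata evaluation for grammar-compressed trees.
\newblock {\em J.~Comput. Syst. Sci.}, 78(5):1651--1669, 2012.

\bibitem{LPPS17}
D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\newblock Fixed-parameter tractable canonization and isomorphism test for graphs of bounded treewidth.
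\newblock {\em SIAM J.~Comput.}, 46(1):161--189, 2017.

\bibitem{MB04}
S.~Maneth and G.~Busatto.
\newblock Tree transducers and tree compressions.
\newblock In {\em Proc.~FoSSaCS 2004}, LNCS 2987, 363--377. Springer, 2004.

\bibitem{MP18}
S.~Maneth and F.~Peternek.
\newblock Grammar-based graph compression.
\newblock {\em Information Systems}, 76:19--45, 2018.

\bibitem{OSW04}
J.~Oxley, C.~Semple, and G.~Whittle.
\newblock The structure of the 3-separations of 3-connected matroids.
\newblock {\em J.~Combin. Theory Ser.~B}, 92(2):257--293, 2004.

\bibitem{Tut66}
W.~T. Tutte.
\newblock {\em Connectivity in Graphs}.
\newblock University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
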